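\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\law}{\overset{\rm law}{\longrightarrow}}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of universality\\[2pt] on the discrete Poisson chaos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: We give a short, self-contained proof of the universality theorem of Peccati and Zheng for homogeneous sums of independent Poisson variables, together with their fourth moment theorem. The argument consists of one orthogonal projection, one moment count based on the Cauchy--Schwarz inequality, and a truncation. It uses no multiple integrals, Stein's method, hypercontractivity or invariance principle, and no result about Gaussian chaos.}

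\section{Introduction}

\subsection{Overview}

A \emph{homogeneous sum} of order $q$ is a multilinear polynomial in independent random variables whose monomials all have degree $q$. Whether a sequence of such sums obeys a central limit theorem (CLT) depends in general on the law of the variables. Peccati and Zheng \cite{PZ} showed that Poisson variables serve as a test for all the others:

\begin{quote}
{\sl If normalized homogeneous sums of a fixed order $q\geq2$ obey a CLT for standardized Poisson variables with parameters bounded away from zero, then they obey it for every standardized i.i.d.\ sequence. This happens exactly when their fourth moments, computed with the Poisson variables, tend to $3$.} (The full statement is Theorem \ref{t:univ}.)
\end{quote}

The earlier proofs known to us pass through Gaussian chaos. The one in \cite{PZ} uses the product formula for multiple Poisson integrals, hypercontractivity and a Malliavin--Stein CLT from \cite{PSTU}. It then applies the Gaussian fourth moment theorem of Nualart and Peccati \cite{NP}, followed by the Gaussian universality theorem of Nourdin, Peccati and Reinert \cite{NPR}, which rests on the invariance principle of \cite{MOO,Rotar}. D\"obler, Vidotto and Zheng \cite{DVZ}, building on \cite{DP}, shorten the Poisson part by keeping only the top chaotic component of the square of the sum. Their route still needs both Gaussian theorems. The first of these has combinatorial proofs, due to Nourdin \cite{Nourdin} and Jones \cite[Appendix B]{Jones}.

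Our proof comes from two observations.
\begin{itemize}
\item[--] The moment count that proves the Gaussian fourth moment theorem can be run directly on general independent variables. The additional terms cost a single line, formula \eqref{e:big}, and that line replaces both the invariance principle and hypercontractivity.
\item[--] The Poisson part needs no stochastic analysis. Apart from bounded moments, all that matters about a standardized Poisson variable $P$ is the identity $\E[P^4]=3+\E[P^3]^2$.
\end{itemize}

Several ingredients are borrowed, although each is proved here. Projecting the square onto its top degree is the idea of \cite{DP,DVZ}, and the sum over permutations in \eqref{e:perm} goes back to \cite{NP}. Cases (b) and (c) in Proposition \ref{p:mom} are the Gaussian moment argument, for which see \cite{Jones,Nourdin} and the free analogue in \cite{KNPS}. De Jong \cite{deJong} already singles out the terms in which every index occurs exactly twice. The bound on influences in \eqref{e:inf} is from \cite{NPR}, and the truncation is standard (compare \cite{MOO,Rotar}).

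\subsection{Framework and motivation}

We write $[N]=\{1,\ldots,N\}$, and $Y$ always has the law $\N(0,1)$. For a sequence $(x_i)$ and a tuple of indices $u=(u_1,\ldots,u_m)$, we put $x_u=x_{u_1}\cdots x_{u_m}$. The norm $\|h\|$ of a function on $[N]^m$ is the Euclidean one.

\begin{definition}[Homogeneous sums]
A sequence $\bX=\{X_i:i\geq1\}$ is \emph{standard} if its terms are independent, with mean $0$ and variance $1$. A \emph{kernel of order $q$} is a symmetric function $f:[N]^q\to\R$ that is zero whenever two of its arguments coincide. We set
\[
Q(f,\bX)=\sum_{u\in[N]^q}f(u)X_u,\qquad \sigma(f)^2=q!\,\|f\|^2 .
\]
\end{definition}

For standard $\bX$, the sum $Q(f,\bX)$ has mean $0$ and variance $\sigma(f)^2$.

\begin{example}[Poisson variables]
Fix numbers $\lambda_i$ with $\alpha:=\inf_i\lambda_i>0$, and independent Poisson variables $\eta_i$ with means $\lambda_i$. Throughout, $\bP$ is the standard sequence $P_i=(\eta_i-\lambda_i)/\sqrt{\lambda_i}$. For $k\geq2$, the $k$th cumulant of $P_i$ is $\lambda_i^{1-k/2}\leq\alpha^{1-k/2}$. Hence
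\begin{equation}\label{e:poi}
\E[P_i^3]=\lambda_i^{-1/2},\qquad \E[P_i^4]=3+\lambda_i^{-1},\qquad \sup_i\E|P_i|^k<\infty\quad\text{for all }k\geq1.
\end{equation}
\end{example}

\begin{example}[Random signs, see \cite{NPR}]
The sums $X_1(X_2+\cdots+X_{n+1})/\sqrt n$ obey a CLT when the $X_i$ are independent symmetric signs, but not when they are Gaussian. So any proof must use a property that separates $\bP$ from signs. Ours is that the squared $L^2$ distance from $X_i^2$ to the span of $1$ and $X_i$ equals $2$ for Poisson variables, as for Gaussian ones. For signs it equals $0$.
\end{example}

Section \ref{s:prel} collects the tools. The two theorems are stated in Section \ref{s:main} and proved in Section \ref{s:proofs}.

\section{Some preliminaries}\label{s:prel}

We take three textbook facts for granted \cite[Sections 25, 26 and 30]{Bill}. If all moments of $F_n$ converge to those of a normal law, then $F_n$ converges to that law (the method of moments). If $F_n\law F$ and $\sup_n\E[F_n^6]<\infty$, then $\E[F_n^4]\to\E[F^4]$. If the characteristic functions of $F_n$ converge pointwise to that of $F$, then $F_n\law F$.

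\subsection{Contractions}

For a kernel $f$ of order $q$ and $0\leq r\leq q$, define
\[
(f\otimes_rf)(b,c)=\sum_{a\in[N]^r}f(a,b)f(a,c),\qquad b,c\in[N]^{q-r}.
\]
The Cauchy--Schwarz inequality gives $\|f\otimes_rf\|\leq\|f\|^2$, with equality for $r=0$ and $r=q$. For $q\geq2$, put
\[
\delta(f)=\max_{1\leq r\leq q-1}\|f\otimes_rf\|.
\]
The \emph{influence} $\|f(i,\cdot)\|^2$ of the index $i$ is the diagonal entry $(f\otimes_{q-1}f)(i,i)$, so
\begin{equation}\label{e:inf}
\sum_i\|f(i,\cdot)\|^4\leq\delta(f)^2\leq\|f\|^4 .
\end{equation}

\subsection{An iterated Cauchy--Schwarz inequality}

The next inequality is classical; see \cite{Finner} for a general result of this type.

\begin{lemma}\label{l:cs}
Let $x_1,\ldots,x_m$ range over $[N]$. For $j\in[k]$, let $h_j$ be a real function of the variables $(x_v)_{v\in V_j}$, where $V_j\subset[m]$. If every $v\in[m]$ lies in at least two of the sets $V_j$, then
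\[
\sum_{x_1,\ldots,x_m}|h_1\cdots h_k|\leq\|h_1\|\cdots\|h_k\|.
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $h_j'=(\sum_{x_m}h_j^2)^{1/2}$ if $m\in V_j$, and $h_j'=|h_j|$ otherwise. Apply the Cauchy--Schwarz inequality to two factors containing $x_m$, and use $|h_j|\leq h_j'$ for the others. This gives $\sum_{x_m}|h_1\cdots h_k|\leq h_1'\cdots h_k'$. The $h_j'$ involve only $x_1,\ldots,x_{m-1}$, and $\|h_j'\|=\|h_j\|$.
\end{proof}

\section{Main results}\label{s:main}

The statements below are Theorems 3.2 and 3.4 of \cite{PZ}. In both, $f_n:[N_n]^q\to\R$ is a sequence of kernels of a fixed order $q$, we write $F_n=Q(f_n,\bP)$, and limits are taken as $n\to\infty$.

Two of the conditions in \cite{PZ} are phrased in terms of step functions. Take disjoint sets $A_i$ with $\mu(A_i)=\lambda_i$ in a measure space $(Z,\mu)$. Let $g_n:Z^q\to\R$ equal $f_n(u)/\sqrt{\lambda_u}$ on each box $A_u=A_{u_1}\times\cdots\times A_{u_q}$, and $0$ elsewhere. For $1\leq l\leq r\leq q$, set
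\[
(g_n\star_r^lg_n)(y,s,t)=\int_{Z^l}g_n(z,y,s)\,g_n(z,y,t)\,\mu^l(dz),\qquad y\in Z^{r-l},\quad s,t\in Z^{q-r}.
\]

\begin{theorem}[Fourth moment theorem]\label{t:four}
Let $q\geq1$ and $\E[F_n^2]\to\sigma^2\in(0,\infty)$. Then the conditions
\begin{itemize}
\item[\bf(1)] $F_n\law\N(0,\sigma^2)$,
\item[\bf(2)] $\E[F_n^4]\to3\sigma^4$
\end{itemize}
are equivalent. For $q=1$ they are also equivalent to
\begin{itemize}
\item[\bf(3a)] $\sum_if_n(i)^4/\lambda_i\to0$.
\end{itemize}
For $q\geq2$ they are also equivalent to $\delta(f_n)\to0$, and to each of
\begin{itemize}
\item[\bf(3b)] $\int g_n^4\,d\mu^q\to0$, and $\|g_n\star_r^lg_n\|_{L^2}\to0$ for $1\leq r\leq q$ and $1\leq l\leq r\wedge(q-1)$;
\item[\bf(3b')] $\|g_n\star_r^rg_n\|_{L^2}\to0$ for $1\leq r\leq q-1$.
\end{itemize}
\end{theorem}

\begin{theorem}[Universality]\label{t:univ}
Let $q\geq2$ and $\E[F_n^2]\to1$. Then each of the following conditions implies the others:
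\begin{itemize}
\item[\bf(1)] $F_n\law Y$;
\item[\bf(2)] $\E[F_n^4]\to3$;
\item[\bf(3)] $Q(f_n,\bX)\law Y$ for every standard $\bX$ with $\sup_i\E|X_i|^{2+\epsilon}<\infty$ for some $\epsilon>0$;
\item[\bf(4)] $Q(f_n,\bX)\law Y$ for every standard $\bX$ with identically distributed terms.
\end{itemize}
\end{theorem}

\begin{remark}
We obtain {\bf(3)} and {\bf(4)} together, by proving the CLT for every standard $\bX$ whose squares $X_i^2$ are uniformly integrable.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Two technical results}

The first estimate shows that the fourth moment of the Poisson sum controls $\delta(f)$.

\begin{proposition}\label{p:low}
If $f$ is a kernel of order $q\geq2$ and $F=Q(f,\bP)$, then
\[
\E[F^4]-3\sigma(f)^4\geq\delta(f)^2 .
\]
\end{proposition}

\begin{proof}
Consider the first three monic orthogonal polynomials in $P_i$:
\[
H_{i,0}=1,\qquad H_{i,1}=P_i,\qquad H_{i,2}=P_i^2-\E[P_i^3]\,P_i-1.
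\]
Each is orthogonal to the polynomials in $P_i$ of lower degree. Moreover $\E[H_{i,m}^2]=\E[H_{i,m}P_i^m]=m!$. For $m=2$, this is the identity $\E[P_i^4]-\E[P_i^3]^2-1=2$, which follows from \eqref{e:poi}.

Let $n_i(u)$ be the number of occurrences of $i$ in $u$, and let $U$ be the set of $u\in[N]^{2q}$ with $n_i(u)\leq2$ for all $i$. The function $\varphi(u)=f(u_1,\ldots,u_q)f(u_{q+1},\ldots,u_{2q})$ vanishes outside $U$, so $F^2=\sum_{u\in U}\varphi(u)P_u$. We compare $F^2$ with the centered variable
\[
T=\sum_{u\in U}\varphi(u)W_u,\qquad\text{where }W_u=\prod_iH_{i,n_i(u)}.
\]
For $u,v\in U$, with $\mathfrak S_{2q}$ the group of permutations of $[2q]$, we have
\begin{equation}\label{e:orth}
\E[W_uP_v]=\E[W_uW_v]=\#\{\tau\in\mathfrak S_{2q}:v=u\circ\tau\}.
\end{equation}
Indeed, if $v$ is a rearrangement of $u$, all three quantities equal $\prod_in_i(u)!$. If it is not, then $n_i(v)<n_i(u)$ for some $i$, because $u$ and $v$ have the same length, and all three vanish.

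By \eqref{e:orth}, $\E[TF^2]=\E[T^2]$. Thus $0\leq\var(F^2-T)=\var(F^2)-\E[T^2]$, and
\begin{equation}\label{e:perm}
\E[F^4]-\sigma(f)^4\geq\E[T^2]=\sum_{\tau\in\mathfrak S_{2q}}\ \sum_{u\in[N]^{2q}}\varphi(u)\varphi(u\circ\tau).
\end{equation}
Fix $\tau$, and let $r=\#([q]\cap\tau([q]))$. Split $u$ into four subtuples $a,b,c,d$, according to whether a position lies in both $[q]$ and $\tau([q])$, in the first only, in the second only, or in neither. Both $a$ and $d$ have length $r$. By the symmetry of $f$, the inner sum in \eqref{e:perm} is
\[
\sum_{a,b,c,d}f(a,b)f(c,d)f(a,c)f(b,d)=\|f\otimes_rf\|^2\geq0 .
\]
The values $r=0$ and $r=q$ each come from $q!^2$ permutations, and together contribute $2\sigma(f)^4$. Every value $1\leq r\leq q-1$ occurs at least once. Hence $\E[T^2]\geq2\sigma(f)^4+\delta(f)^2$.
\end{proof}

The second estimate shows that $\delta(f)$ controls every moment, whatever the law of the variables.

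\begin{proposition}\label{p:mom}
Let $f$ be a kernel of order $q\geq2$, let $k\geq2$ be an integer, and let $\bX$ be standard with $M=\sup_i\E|X_i|^k<\infty$. Then
\[
\big|\E[Q(f,\bX)^k]-\sigma(f)^k\,\E[Y^k]\big|\leq C\,\delta(f)\,\|f\|^{k-2},
\]
where $C$ depends only on $q$, $k$ and $M$.
\end{proposition}

\begin{proof}
Arrange $[kq]$ in $k$ rows of length $q$. For $u\in[N]^{kq}$ with rows $u^1,\ldots,u^k$, put $\varphi(u)=f(u^1)\cdots f(u^k)$, so that $\E[Q(f,\bX)^k]=\sum_u\varphi(u)\E[X_u]$.

A \emph{diagram} is a partition of $[kq]$ in which every block has at least two elements and meets each row at most once. It is a \emph{pairing} if every block has exactly two elements. Write $u\sim\pi$ if $u$ is constant on each block of the diagram $\pi$. A sum of $\varphi(u)$ over $u\sim\pi$ has one free variable per block, and each variable occurs in at least two of the $k$ factors, as Lemma \ref{l:cs} requires.

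Let $w(u)$ be the number of pairings $\pi$ with $u\sim\pi$. Suppose $\varphi(u)\neq0$, so that no row of $u$ repeats a value. If some value occurs exactly once in $u$, then $\E[X_u]=0=w(u)$. If every value of $u$ occurs exactly twice, then $\E[X_u]=1=w(u)$. Otherwise the level sets of $u$ form a diagram that is not a pairing, and $|\E[X_u]-w(u)|\leq C_0:=M^q+(kq)!$, since no value occurs more than $k$ times. Therefore
\begin{equation}\label{e:split}
\Big|\E[Q(f,\bX)^k]-\sum_{\text{pairings }\pi}\ \sum_{u\sim\pi}\varphi(u)\Big|\leq C_0\sum_{\text{other diagrams }\pi}\ \sum_{u\sim\pi}|\varphi(u)|.
\end{equation}
There are three kinds of diagrams.

\smallskip
\noindent{\bf(a)} \emph{Some block has size $m\geq3$.} Fix the value $i$ of its variable, apply Lemma \ref{l:cs} to the other variables, and sum over $i$:
\begin{equation}\label{e:big}
\sum_{u\sim\pi}|\varphi(u)|\leq\|f\|^{k-m}\sum_i\|f(i,\cdot)\|^m\leq\|f\|^{k-3}\sum_i\|f(i,\cdot)\|^3\leq\delta(f)\,\|f\|^{k-2}.
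\end{equation}
The last step is the Cauchy--Schwarz inequality, with \eqref{e:inf} and $\sum_i\|f(i,\cdot)\|^2=\|f\|^2$.

\smallskip
\noindent{\bf(b)} \emph{$\pi$ is a pairing, and some two rows are joined by exactly $r$ pairs, where $1\leq r\leq q-1$.} Sum first over these $r$ variables, which occur in no other row. This merges the two factors into the single factor $f\otimes_rf$. Each remaining variable occurs in two of the $k-1$ factors, so Lemma \ref{l:cs} gives
\[
\Big|\sum_{u\sim\pi}\varphi(u)\Big|\leq\|f\otimes_rf\|\,\|f\|^{k-2}\leq\delta(f)\,\|f\|^{k-2}.
\]

\noindent{\bf(c)} \emph{$\pi$ is a pairing that joins each row entirely to one other row.} Then $\sum_{u\sim\pi}\varphi(u)=\|f\|^k$. There are $(k-1)!!\,q!^{k/2}$ such pairings for even $k$, and none for odd $k$. Their total contribution is $\sigma(f)^k\,\E[Y^k]$.

\smallskip
The number of diagrams depends only on $q$ and $k$, so the claim follows from \eqref{e:split}.
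\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:four}]
Only the first step is needed for Theorem \ref{t:univ}.

\smallskip
\noindent\emph{Step 1: the main equivalence for $q\geq2$.} By \eqref{e:poi}, Proposition \ref{p:mom} applies to $\bP$ for every $k$. Taking $k=6$ and using $\delta(f_n)\leq\|f_n\|^2$, we get $\sup_n\E[F_n^6]<\infty$, so {\bf(1)} implies {\bf(2)}. By Proposition \ref{p:low}, {\bf(2)} implies $\delta(f_n)\to0$. By Proposition \ref{p:mom} and the method of moments, $\delta(f_n)\to0$ implies {\bf(1)}.

\smallskip
\noindent\emph{Step 2: translation into step functions.} This is the computation of \cite[Proposition 4.1]{PZ}. For $b\in[N_n]^{r-l}$ and $c,d\in[N_n]^{q-r}$, the value of $g_n\star_r^lg_n$ on $A_b\times A_c\times A_d$ is
\[
\frac{(f_n\otimes_lf_n)((b,c),(b,d))}{\lambda_b\sqrt{\lambda_c\lambda_d}},
\]
and it is zero off these boxes. Hence
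\[
\|g_n\star_r^lg_n\|_{L^2}^2=\sum_{b,c,d}\lambda_b^{-1}(f_n\otimes_lf_n)((b,c),(b,d))^2\leq\alpha^{l-r}\|f_n\otimes_lf_n\|^2,
\]
with equality when $l=r$. Also $\int g_n^4\,d\mu^q=\sum_uf_n(u)^4/\lambda_u\leq\alpha^{-q}\delta(f_n)^2$ by \eqref{e:inf}. So $\delta(f_n)\to0$ implies {\bf(3b)}, which contains {\bf(3b')}, which says exactly that $\delta(f_n)\to0$.

\smallskip
\noindent\emph{Step 3: the case $q=1$.} For $k\geq2$, the $k$th cumulant of $F_n$ is $\kappa_k(F_n)=\sum_if_n(i)^k\lambda_i^{1-k/2}$. The case $k=4$ shows that {\bf(2)} and {\bf(3a)} are equivalent. Since $|\kappa_k(F_n)|\leq\alpha^{1-k/2}\|f_n\|^k$, each moment of $F_n$ is bounded in $n$, so {\bf(1)} implies {\bf(2)}. Finally, for $k\geq3$ the Cauchy--Schwarz inequality gives
\[
|\kappa_k(F_n)|\leq\Big(\frac{\|f_n\|}{\sqrt\alpha}\Big)^{k-3}\sum_i\frac{|f_n(i)|^3}{\sqrt{\lambda_i}}\leq\Big(\frac{\|f_n\|}{\sqrt\alpha}\Big)^{k-3}\|f_n\|\sqrt{\kappa_4(F_n)}.
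\]
Thus {\bf(3a)} implies {\bf(1)} by the method of moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:univ}]
By Step 1 above, {\bf(1)} and {\bf(2)} are each equivalent to $\delta(f_n)\to0$, a condition that does not involve the $\lambda_i$. Condition {\bf(3)} implies it: take $\bX=\bP$. So does {\bf(4)}: take for $\bX$ the Poisson sequence with all parameters equal to $1$, and apply Step 1 to that sequence.

Conversely, assume $\delta(f_n)\to0$. Let $\bX$ be standard with uniformly integrable squares, as is the case in both {\bf(3)} and {\bf(4)}. Fix $\theta\in(0,1/2)$, and choose $K$ such that $\E[X_i^2\1_{\{|X_i|>K\}}]\leq\theta^2$ for all $i$. Put
\[
\xi_i=X_i\1_{\{|X_i|\leq K\}}-\E[X_i\1_{\{|X_i|\leq K\}}],\qquad X_i'=\xi_i/\|\xi_i\|_{L^2}.
\]
We have $\|X_i-\xi_i\|_{L^2}\leq\theta$, and therefore $|1-\|\xi_i\|_{L^2}|\leq\theta$. So $\bX'$ is standard, $|X_i'|\leq4K$, and $\|X_i-X_i'\|_{L^2}\leq2\theta$. The last bound says that $\rho_i:=\E[X_iX_i']$ lies in $[1-2\theta^2,1]$.

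Since $\bX'$ is bounded, Proposition \ref{p:mom} and the method of moments give $Q(f_n,\bX')\law Y$. For $q$-tuples $u,v$ without repetitions, $\E[X_uX_v']$ equals $\rho_u$ if $v$ is a rearrangement of $u$, and $0$ otherwise. As $\rho_u\geq1-2q\theta^2$, it follows that
\[
\E\big[(Q(f_n,\bX)-Q(f_n,\bX'))^2\big]=2\,q!\sum_uf_n(u)^2(1-\rho_u)\leq4q\theta^2\sigma(f_n)^2 .
\]
Consequently, for every real $t$,
\[
\limsup_{n\to\infty}\big|\E[e^{\mathrm{i}tQ(f_n,\bX)}]-e^{-t^2/2}\big|\leq2\sqrt q\,\theta\,|t|.
\]
Letting $\theta\to0$ gives $Q(f_n,\bX)\law Y$, which proves {\bf(3)} and {\bf(4)}.
\end{proof}

\begin{remark}
Theorem \ref{t:univ} remains true when $\bP$ is any standard sequence such that
\[
\sup_i\E[P_i^6]<\infty\qquad\text{and}\qquad\E[P_i^4]\geq3+\E[P_i^3]^2\quad\text{for all }i.
\]
In Proposition \ref{p:low} we then have $\E[H_{i,2}^2]\geq2$, and the first equality in \eqref{e:orth} is unchanged. Grouping the tuples into rearrangement classes writes $\E[T^2]$ as a sum of squares with weights $\E[W_u^2]\geq\prod_in_i(u)!$, so its lower bound persists. Proposition \ref{p:mom} with $k=6$ still gives {\bf(1)} $\Rightarrow$ {\bf(2)}, and the truncation argument leads from $\delta(f_n)\to0$ to {\bf(1)}, {\bf(3)} and {\bf(4)}. The converse implications are obtained as before. This class includes the standardized gamma variables treated by Koike \cite{Koike}. When the sixth moment is finite, it also includes the i.i.d.\ variables with zero third moment and fourth moment at least $3$ treated in \cite{NPPS}.
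\end{remark}

\end{document}
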